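\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fair}{\mathrm{fairness}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Gfar}{\Gamma_{\mathrm{far}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Euclidean Distortion of Ranked Pairs and the Schulze Rule:\\ Tight Bounds and Fairness Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the distortion of Ranked Pairs and the Schulze rule when agents and alternatives are points of Euclidean space. Goel, Krishnaswamy and Munagala proved that both rules have metric distortion at least $5$, and Kempe showed that it is $\Theta(\sqrt m)$ for $m$ alternatives in arbitrary metrics. We prove that $5$ is exactly the worst case in the plane, and that the worst case in $\R^d$ is exactly $2d+1$. We then find the worst-case distortion up to a factor $1+o(1)$ whenever $d$ and $m$ are both large, whatever their relative size. In high dimension it is $\sqrt{\pi m/\ln m}$ for the Schulze rule and $\sqrt{2m/(\alpha\ln m)}$ for Ranked Pairs, where $\alpha\approx0.878$ is the Goemans--Williamson constant. Thus Euclidean costs save a factor of order $\sqrt{\log m}$, and they separate the two rules: among all refinements of Split Cycle, Ranked Pairs is asymptotically the best and Schulze the worst. These lower bounds hold under every tie-breaking, and the upper bounds hold for the stronger fairness ratio.
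\end{abstract}

\section{Introduction}

A social choice rule receives the agents' rankings and returns one alternative. In the metric distortion framework \cite{ABEPS}, the rankings come from distances in a hidden metric space. The \emph{distortion} of the rule is the largest possible ratio between the total distance from the agents to the winner and their total distance to the best alternative.

Ranked Pairs \cite{Tideman} and the Schulze rule \cite{Schulze} are two standard ways of resolving majority cycles. Ranked Pairs was once conjectured to have the optimal distortion $3$. Goel, Krishnaswamy and Munagala \cite{GKM} refuted this by proving a lower bound of $5$ for both rules. Kempe \cite{Kempe} then showed that with $m$ alternatives their distortion lies asymptotically between $\sqrt{m/2}$ and $2\sqrt{2m}$.

These lower bounds use metrics designed for the purpose. The classical spatial model of voting, which motivates the framework, is Euclidean and often has few dimensions. This raises three questions. Do the counterexamples survive in that model? How does the distortion depend on the dimension? Is one of the two rules better than the other? We answer all three.

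\paragraph{Warm-up example in the plane}
Let $\beta=\pi/(2L)$. Put alternatives $x_0,\dots,x_L$ on the unit circle, with $x_t$ at angle $(-1)^t(\pi-2t\beta)$. Put $k+1$ agents at the center, all ranking $x_0\succ\dots\succ x_L$. Put $k$ agents at each of the two points of the circle with angles $\pm\beta$.

The bisector of $x_t$ and $x_{t+1}$ passes through one of these two points, and we let the agents there prefer $x_t$. So at most $k$ agents oppose an edge $x_t\to x_{t+1}$, while at least $k+1$ oppose every edge that points backwards. Both rules therefore elect $x_0$. For large $k$ and $L$, the total costs of $x_0$ and $x_L$ are about $5k$ and $k$. Hence the lower bound of $5$ holds already in the plane.

\subsection{Our contributions}

We treat all \emph{immune} rules, that is, rules which always choose a Split Cycle winner \cite{HP}. This class contains Ranked Pairs and the Schulze rule. Every upper bound below also holds for the \emph{fairness ratio} of \cite{GKM}, which compares the sums of the $k$ largest costs for all $k$ at once.

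\paragraph{Fixed dimension}
\begin{result}[Theorems \ref{thm:lowd} and \ref{thm:upd}]
For every $d\ge1$, every immune rule has worst-case distortion exactly $2d+1$ in $\R^d$.
\end{result}

\paragraph{Dimension and number of alternatives together}
Let $\lambda=\sqrt{\ln m/(\pi m)}$ and, with $n$ ranging over the reals, define
\begin{equation}\label{eq:RS}
R(d,m)=\max_{\substack{0<n\le d\\ 0<\theta\le\pi/2}}\frac{2n\sin\theta}{1+\theta\lambda^2n^2},
\qquad
S(d,m)=\max_{0<n\le d}\frac{2n}{1+\lambda^2n^2}.
\end{equation}
We have $R\le S$, because $\sin\theta\le\min\{1,\theta\}$. Both are $\Theta(\min\{d,\sqrt{m/\log m}\})$.

\begin{result}[Theorems \ref{thm:low} and \ref{thm:up}]\label{res:main}
As $\min\{d,m\}\to\infty$, the worst-case distortion in $\R^d$ with $m$ alternatives is $(1+o(1))R(d,m)$ for Ranked Pairs and $(1+o(1))S(d,m)$ for the Schulze rule. For every immune rule it lies between these two values.
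\end{result}

For $d\ge1/\lambda$, and so when the dimension is unrestricted, the maxima are
\[
S=\sqrt{\frac{\pi m}{\ln m}},\qquad
R=S\cdot\max_\theta\frac{\sin\theta}{\sqrt\theta}=\sqrt{\frac{2m}{\alpha\ln m}}\approx0.851\,S .
\]
Here $\alpha=\frac2\pi\min_{0<x\le\pi}\frac{x}{1-\cos x}$ is the constant of Goemans and Williamson \cite{GW}.

Both rules justify their winner by a path of strongly supported edges leading to the optimum. Along a long path, each agent's cost must follow a sawtooth: it rises slowly, and it drops on the few edges that she opposes. Representing sawtooth functions by inner products costs a logarithmic factor, and this is the source of the $\ln m$. The two rules differ because Ranked Pairs must also justify every intermediate alternative on the path. In the worst case this confines the path to a sphere.

\paragraph{Extensions}
In arbitrary metrics with $N$ agents, the distortion under the worst tie-breaking is exactly $2N-1$ (Corollary~\ref{cor:N}). In the Appendix we show that the order $\sqrt{m/\log m}$ is also correct in every $\ell_p$ with $1<p<\infty$.

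\subsection{Related Literature}

The closest works are \cite{GKM} and \cite{Kempe}. We borrow from them the device of a slightly larger group of agents who rank the alternatives in the order of the path. We also use the path property of winners isolated in \cite{Kempe}. Kempe's order $\sqrt m$ is tight for arbitrary metrics, and Result~\ref{res:main} shows that no Euclidean instances attain it.

The optimal distortion of deterministic rules is $3$ \cite{GHS}. For deterministic weighted-tournament rules, the bounds of \cite{MW,CRTW} were recently narrowed to $[3.1828,\,3.8284]$ by Lin and Wang \cite{LW}. The effect of dimension on the distortion of STV was studied in \cite{AFP}.

Our results in fixed dimension build on spatial voting theory. The supermajority threshold $d/(d+1)$ is due to Greenberg \cite{Greenberg}, and walking through space by reflections is in the spirit of McKelvey's chaos theorem \cite{McKelvey}. Lemma~\ref{lem:saw} is a standard Fourier factorization. Its logarithm is the one known from triangular truncation of matrices \cite{KP,MNT}. The proof of Lemma~\ref{lem:cap} uses a discrete form of the equilibrium measure and maximum principle of potential theory.

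\section{Preliminaries}

\subsection{Social Choice Rules}
There are $N$ agents and at most $m$ alternatives. Each agent ranks the alternatives strictly. The \emph{opposition} $\opp(x,y)$ of the edge $x\to y$ is the fraction of agents who rank $y$ above $x$. The opposition of a path is the largest opposition of its edges. Paths do not repeat alternatives.

\begin{itemize}
\item \textbf{Ranked Pairs}: Process all edges in nondecreasing order of opposition. Lock an edge unless it would close a cycle of locked edges. Reachability along locked edges is then a total order, and its first element wins.
\item \textbf{Schulze}: Let $\sigma(x,y)$ be the least opposition of a path from $x$ to $y$ whose edges have opposition at most $1/2$, or $1$ if there is no such path. Choose an $x$ with $\sigma(x,y)\le\sigma(y,x)$ for all $y$.
\end{itemize}

\subsection{Immune rules}
An alternative $x$ is \emph{immune} if for every $y\ne x$ some path from $x$ to $y$ has opposition at most $\opp(y,x)$. A rule is immune if it always chooses an immune alternative.

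In Ranked Pairs, if $x$ reaches $y\neq x$ along locked edges, then $y\to x$ was rejected. Therefore
\begin{equation}\label{eq:locked}
\text{some locked path from $x$ to $y$ has opposition at most $\opp(y,x)$.}
\end{equation}
In particular Ranked Pairs is immune. So is the Schulze rule. Indeed, let $x$ be its winner. If $\opp(y,x)\ge1/2$ then the edge $x\to y$ is a suitable path, and otherwise $\sigma(x,y)\le\sigma(y,x)\le\opp(y,x)$.

\begin{lemma}\label{lem:force}
Let the alternatives be $x_0,\dots,x_L$. Suppose that a fraction $q$ of the agents rank $x_0\succ\dots\succ x_L$, and that $\opp(x_t,x_{t+1})<q$ for all $t$. Then $x_0$ is the only immune alternative.
\end{lemma}
\begin{proof}
A path from $x_{t+1}$ to $x_t$ contains an edge $x_j\to x_i$ with $j>i$. Its opposition is at least $q>\opp(x_t,x_{t+1})$, so $x_{t+1}$ is not immune.
\end{proof}

\subsection{Euclidean costs, distortion and fairness}
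Agents and alternatives are points of $\R^d$, not necessarily distinct. Each agent ranks the alternatives by nondecreasing distance, with ties ordered arbitrarily. Let $\phi_k(x)$ be the sum of the $k$ largest distances from agents to $x$. If the rule $f$ elects $w$, its distortion and fairness ratio on the instance are
\[
\max_o\frac{\phi_N(w)}{\phi_N(o)}\qquad\text{and}\qquad\max_o\max_{1\le k\le N}\frac{\phi_k(w)}{\phi_k(o)},
\]
where $o$ ranges over the alternatives and $0/0=1$. We write $\dist(f;d,m)\le\fair(f;d,m)$ for their suprema over all instances in $\R^d$ with at most $m$ alternatives and any number of agents.

\section{Lower bounds on distortion}

\subsection{Fixed dimension}

\begin{theorem}\label{thm:lowd}
For every $d\ge1$ and every immune rule $f$, we have $\sup_m\dist(f;d,m)\ge2d+1$.
\end{theorem}
\begin{proof}
Fix a unit vector $e$ and a small $\beta>0$. Choose a basis $v_1,\dots,v_d$ of unit vectors, each at angle at most $\beta$ from $e$, and let $v_1^*,\dots,v_d^*$ be the dual basis. Let $r_j$ be the reflection in the hyperplane orthogonal to $v_j^*$. This mirror contains the origin and every $v_i$ with $i\ne j$.

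Consider the closure of the orbit of $-e$ under the group generated by the $r_j$. Let $y$ maximize $\ip{y}{v_1+\dots+v_d}$ on this compact set. Applying $r_j$ changes the objective by $-2\ip{y}{v_j^*}/\|v_j^*\|^2$, so $\ip{y}{v_j^*}\ge0$ for all $j$. Thus $y$ is a nonnegative combination of the $v_j$, and its angle with $e$ is at most $\beta$. Consequently there is a sequence
\[
y_0=-e,\qquad y_{t+1}=r_{j_t}(y_t),\qquad \|y_L-e\|<2\beta .
\]
In a shortest such sequence, no $y_t$ lies on the mirror of $r_{j_t}$.

We now overshoot each reflection slightly. Put $x_0=y_0$ and $x_{t+1}=r_{j_t}(x_t)+\eta\,(r_{j_t}(x_t)-x_t)$. For small $\eta>0$, each $x_t$ is within $\beta$ of $y_t$ and is off the mirror of $r_{j_t}$. Every point of that mirror is then strictly closer to $x_t$ than to $x_{t+1}$.

Take $x_0,\dots,x_L$ as the alternatives. Place $k+1$ agents at the origin and $k$ agents at each $v_j$. The former rank $x_0\succ\dots\succ x_L$, and only the agents at $v_{j_t}$ can oppose $x_t\to x_{t+1}$. By Lemma~\ref{lem:force}, $f$ elects $x_0$. Finally,
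\[
\frac{\phi_N(x_0)}{\phi_N(x_L)}\ge\frac{(k+1)+(2-\beta)dk}{(1+\beta)(k+1)+4\beta dk},
\]
which tends to $2d+1$ as $k\to\infty$ and $\beta\to0$.
\end{proof}

\subsection{Few alternatives: a sawtooth path}

The preceding proof gives no control over the number of alternatives. The next vectors let us approach the optimum as fast as possible.

\begin{lemma}\label{lem:saw}
For $n\ge2$ there are vectors $u_j,z_t\in\R^{n-1}$, indexed modulo $n$, and a number $\gamma=(1+o(1))\pi/(n\ln n)$ such that $\|u_j\|\le1$, $\|z_t\|=1$, $|\ip{u_j}{z_t}|\le n\gamma/2$, and
\[
\ip{u_j}{z_{t+1}-z_t}=-\gamma\quad\text{unless }t+1\equiv j \pmod n.
\]
\end{lemma}
\begin{proof}
Let $\zeta=e^{2\pi i/n}$. The function $s(k)=\frac{n-1}2-(k\bmod n)$ has the expansion $s(k)=\sum_{\ell=1}^{n-1}s_\ell\zeta^{\ell k}$ with $s_\ell=1/(1-\zeta^{-\ell})$. Put
\[
\frac1\gamma=\sum_{\ell=1}^{n-1}|s_\ell|=\sum_{\ell=1}^{n-1}\frac1{2\sin(\pi\ell/n)}=(1+o(1))\frac{n\ln n}\pi .
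\]
Define unit vectors in $\mathbb C^{n-1}$ by
\[
z_t=\Big(\sqrt{\gamma|s_\ell|}\;\zeta^{\ell t}\Big)_\ell,\qquad
u_j=\Big(\sqrt{\gamma|s_\ell|}\;\frac{\overline{s_\ell}}{|s_\ell|}\,\zeta^{\ell j}\Big)_\ell .
\]
Viewed as real vectors, they satisfy $\ip{u_j}{z_t}=\gamma s(t-j)$. The $n$ vectors $z_t$ sum to zero, so their real span has dimension at most $n-1$. Project the $u_j$ onto this span.
\end{proof}

\begin{theorem}\label{thm:low}
As $\min\{d,m\}\to\infty$, every immune rule $f$ satisfies $\dist(f;d,m)\ge(1-o(1))R(d,m)$. Moreover, $\dist(\mathrm{Schulze};d,m)\ge(1-o(1))S(d,m)$.
\end{theorem}
\begin{proof}
Both maxima in \eqref{eq:RS} have order $\min\{d,1/\lambda\}$. It follows that the maximizing $n$ has the same order and that the maximizing $\theta$ is bounded away from $0$. Rounding $n$ down loses only a factor $1-o(1)$. So fix an integer $n\le d$ with $n\to\infty$ and $n=O(1/\lambda)$. We work in $\R^n$, with the vectors of Lemma~\ref{lem:saw} and a unit vector $e$ orthogonal to all of them.

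\emph{The path.} We use one of two choices:
\[
\text{(A)}\quad h(\psi)=\sin\psi,\ \ \psi^*=2\theta;\qquad\qquad
\text{(B)}\quad h(\psi)=\psi,\ \ \psi^*=2 .
\]
Let $\eta=\sqrt{n\gamma}=o(1)$. Define $a$ and $\Delta$ by $\Delta=(1-\eta)a\gamma$ and $4a\eta+(m-2)\Delta=\psi^*$. Since $\ln n\le(\frac12+o(1))\ln m$,
\begin{equation}\label{eq:a}
a\le(1+o(1))\frac{\psi^*}{m\gamma}\le(1+o(1))\frac{\psi^*}{2}\,n\lambda^2=o(1).
\end{equation}
For $0\le t\le m-2$ put $\psi_t=\psi^*-2a\eta-t\Delta$, and let
\[
x_t=\sin\psi_t\,z_t+(1-\cos\psi_t)\,e\quad\text{in case (A)},\qquad x_t=\psi_tz_t\quad\text{in case (B)}.
\]
In both cases $\frac12\|x_t\|^2=\int_0^{\psi_t}h$ and $h_t:=h(\psi_t)>a\eta$. The last point has $\|x_{m-2}\|\le2a\eta$.

We claim that the point $au_j$ is strictly closer to $x_t$ than to $x_{t+1}$ unless $t+1\equiv j$. As $h$ is $1$-Lipschitz, half the increase in its squared distance is
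\begin{align*}
-\int_{\psi_{t+1}}^{\psi_t}h\;+\;a\gamma h_{t+1}-a(h_{t+1}-h_t)\ip{u_j}{z_t}
&\ge(a\gamma-\Delta)h_{t+1}-\frac{\Delta^2}2-\frac{a\Delta n\gamma}2\\
&\ge a\gamma\,(\eta h_{t+1}-a\eta^2)>0 .
\end{align*}

\emph{Case (A): all immune rules.} The alternatives are the $x_t$. Place $n$ agents at each $au_j$, and $n+1$ agents at $(1+a)e$. The squared distance from $(1+a)e$ to $x_t$ is $1+a^2+2a\cos\psi_t$, which increases strictly with $t$. By the claim and Lemma~\ref{lem:force}, $f$ elects $x_0$.

The average cost of $x_0$ is at least $(2-o(1))\sin\theta$, and that of $x_{m-2}$ is at most $(1+o(1))(a+1/n)$. By \eqref{eq:a}, their ratio is at least $(1-o(1))\,2n\sin\theta/(1+\theta\lambda^2n^2)$.

\emph{Case (B): the Schulze rule.} The alternatives are the $x_t$ and $w=(2-5a)e$. There are $n$ groups of $n^2$ agents. In group $j$, we place $n+1$ agents at $e+au_j$ and the others at $au_j$. All members of a group compare the distances to the $x_t$ in the same way, so $\opp(x_t,x_{t+1})\le1/n$.

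An agent at $e+au_j$ is at distance less than $1$ from $w$ and at least $1$ from every $x_t$, so she ranks $w$ first. An agent at $au_j$ is within $2-4a$ of $w$ and at distance at least $2-3a$ from $x_0$. Hence nobody opposes $w\to x_0$.

Thus $\sigma(w,x_t)\le1/n$ for all $t$, while every edge into $w$ has opposition at least $(n+1)/n^2$. So $w$ is the only Schulze winner. Its average cost is $2-o(1)$, and that of $x_{m-2}$ is at most $(1+o(1))(a+1/n)$. By \eqref{eq:a}, the ratio is at least $(1-o(1))\,2n/(1+\lambda^2n^2)$.
\end{proof}

\section{Upper bounds on distortion and fairness}

Throughout this section $w$ is the winner and $o\neq w$ is any other alternative. We write $p(x)$ for the fraction of agents who are at least as close to $x$ as to $o$. Note that $\opp(o,x)\le p(x)$.

\subsection{Fixed dimension}

The first lemma is known for the sum of costs \cite{ABEPS}, and for all $k$ when $q=1/2$ \cite{GKM}.

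\begin{lemma}\label{lem:support}
In any metric space, if $p(w)\ge q$ with $0<q\le1/2$, then $\phi_k(w)\le(2/q-1)\phi_k(o)$ for all $k$.
\end{lemma}
\begin{proof}
Let $r$ be the distance from $w$ to $o$, and let $M=p(w)N$. These $M$ agents are at distance at least $r/2$ from $o$, so $\phi_k(o)\ge\min\{k,M\}\,r/2$. Replacing $o$ by $w$ does not raise their costs, and it raises each other cost by at most $r$. Hence $\phi_k(w)\le\phi_k(o)+\min\{k,N-M\}\,r$. Now use $\min\{k,N-M\}\le\frac{1-q}{q}\min\{k,M\}$.
\end{proof}

\begin{theorem}\label{thm:upd}
In $\R^d$, every immune $w$ satisfies $p(w)\ge1/(d+1)$. Consequently $\fair(f;d,m)\le2d+1$ for every immune rule $f$ and every $m$.
\end{theorem}
\begin{proof}
By the centerpoint theorem \cite{Rado}, there is a point $c$ such that every closed halfspace containing $c$ contains at least $N/(d+1)$ agents. Suppose that $p(w)<1/(d+1)$. Then some path from $w$ to $o$ has opposition less than $1/(d+1)$.

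Every edge $x\to y$ of this path satisfies $\|c-x\|\le\|c-y\|$. Otherwise, the points strictly closer to $y$ would include a closed halfspace containing $c$, and all agents in it would oppose the edge. Therefore $\|c-w\|\le\|c-o\|$. The points at least as close to $w$ as to $o$ thus include a closed halfspace containing $c$, so $p(w)\ge1/(d+1)$, a contradiction. The second statement follows from Lemma~\ref{lem:support}.
\end{proof}

\begin{corollary}\label{cor:N}
In arbitrary metrics with $N\ge2$ agents, Ranked Pairs and the Schulze rule have worst-case distortion exactly $2N-1$ under the worst tie-breaking.
\end{corollary}
\begin{proof}
Some agent ranks $w$ above $o$, since otherwise immunity would give an unopposed path from $w$ to $o$. Lemma~\ref{lem:support} gives the upper bound.

For the lower bound, use the construction of Theorem~\ref{thm:lowd} with $d=N-1$ and a single agent at each of the $N$ locations. The path has opposition at most $1/N$, and every backward edge has opposition at least $1/N$. So $x_0$ is a Schulze winner. It also wins Ranked Pairs if ties are broken in favor of forward edges. The cost ratio tends to $2d+1$ as $\beta\to0$.
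\end{proof}

\subsection{An inequality for sawtooth functions}

For a sequence $y$ on $\Z$, write $\nabla y(t)=y(t+1)-y(t)$. For a real number $x$, write $x^-=\max\{-x,0\}$. Given an integer $K\ge2$, define
\[
c_\ell=\frac{2}{2\ell-1}-\frac1K\quad(1\le\ell\le K),\qquad G(k)=\sum_{|k|<\ell\le K}c_\ell\quad(k\in\Z).
\]
The kernel $G$ is even and nonnegative, and it is nonincreasing and convex on $k\ge0$. We have $\ln K\le G(0)\le1+\ln K$ and $\sum_kG(k)=K$. Telescoping shows that convolution with $G$ satisfies
\begin{equation}\label{eq:hilbert}
(G*\nabla y)(t)=\sum_{\ell=1}^Kc_\ell\,\big(y(t+\ell)-y(t+1-\ell)\big).
\end{equation}

This is a truncated Hilbert transform. Its Fourier multiplier at frequency $2\xi$ has modulus
\[
4\,\Big|\sum_{j\text{ odd},\ 0<j<2K}\Big(1-\frac j{2K}\Big)\frac{\sin j\xi}j\Big|.
\]
That is $\pi$ times the modulus of a Fej\'er mean of $\operatorname{sign}(\sin\xi)$, so it is at most $\pi$. For $0\le t<T$, formula \eqref{eq:hilbert} involves at most $T+2K$ values of $y$. Hence, for Euclidean vectors with $\|y(t)\|\le h$, Plancherel and Cauchy--Schwarz give
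\begin{equation}\label{eq:planch}
\sum_{t=0}^{T-1}\|(G*\nabla y)(t)\|\le\pi h\sqrt{T(T+2K)}\le\pi h\,(T+K).
\end{equation}

\begin{lemma}\label{lem:cap}
Let $F:\Z\to\R$ be constant for $t\le0$ and for $t\ge T$, and let $D=\{t:\nabla F(t)<0\}$. Then
\[
F(0)-F(T)\le\frac1{\ln K}\sum_{t\in D}\big((G*\nabla F)(t)\big)^- .
\]
\end{lemma}
\begin{proof}
We may assume $D\neq\emptyset$. Among nonnegative $\mu$ supported in $D$, minimize
\[
\sum_{s,t}G(s-t)\mu(s)\mu(t)-2\sum_t\mu(t).
\]
The minimum exists because $G\ge0$ and $G(0)>0$. Put $U=G*\mu$. The first-order conditions say that $U\ge1$ on $D$, with equality on the support of $\mu$.

The function $U$ is convex between consecutive support points, and it does not increase as one moves outward from the extreme ones. Hence $U\le1$ everywhere. It follows that $U=1$ on $D$ and $\mu\le1/G(0)$.

Every term of $\sum_t(1-U(t))\nabla F(t)$ is now nonnegative. Therefore
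\[
F(T)-F(0)\ge\sum_tU(t)\nabla F(t)=\sum_{t\in D}\mu(t)\,(G*\nabla F)(t),
\]
and the bound on $\mu$ finishes the proof.
\end{proof}

\subsection{How fast can a path approach the optimum?}\label{sec:speed}

Place $o$ at the origin and scale so that $\|w\|=2$. Let $\Gamma$ be the average cost of $o$. Fix $\kappa\in(0,1/4)$ and put
\[
K=\lceil m^{1/2-\kappa}\rceil,\qquad\delta=1/\lceil\ln m\rceil .
\]
The notation $\tO$ hides powers of $\ln m$. All error terms refer to $m\to\infty$ with $\kappa$ fixed, and are uniform over instances.

In this subsection we assume that $\Gamma\le\lambda/\delta=\tO(m^{-1/2})$. An agent $v$ is \emph{near} if $\|v\|<\delta$, and \emph{far} otherwise. The fraction of far agents is at most $\lambda/\delta^2=o(1)$. Let $\E$ denote the average over the near agents, and put
\[
a=\E\|v\|\le\Gamma,\qquad A=a+\delta\lambda .
\]
Let $P$ be an orthogonal projection of rank $\tO(1)$, and let $Q=I-P$. The next lemma bounds the progress of a path. It also shows that the component in the range of $P$ does not help.

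\begin{lemma}\label{lem:run}
Let $y_0\to\dots\to y_T$ be a path with opposition at most $b\le\lambda/\delta$. Suppose that $\|y_t\|\le2$ and $\|Qy_t\|\le h\le2$ for all $t$. Then
\[
\frac{\|y_0\|^2-\|y_T\|^2}2\le(1+o(1))\frac{\pi A}{\ln K}\,(bh+\delta^4\lambda)\,T+\tO(m^{-1/2}).
\]
\end{lemma}
\begin{proof}
\emph{Centering.} Put $\tau=\delta\lambda$, and let $c$ minimize $\E\sqrt{\|v-c\|^2+\tau^2}$. The minimum is at most $A$, so $\|c\|\le\E\|v-c\|+\E\|v\|\le2A$. For this proof, move the origin to $c$. This changes $\|y_t\|^2$ and $h$ by $\tO(m^{-1/2})$, which the error terms absorb, and it leaves $\|y_t\|\le3$.

For a near agent $v$ define $\omega_v=(\|v\|^2+\tau^2)^{-1/2}$ and $\hat v=\omega_vv$. Put $\omega=\E\omega_v$ and $B=A/\tau=\tO(1)$. Then
\[
\|\hat v\|\le1,\qquad\E\hat v=0,\qquad\omega\ge1/A,\qquad\omega_v\le B\omega .
\]
The second relation is the optimality condition for $c$. The third is Jensen's inequality, and the fourth follows from it and $\omega_v\le1/\tau$.

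Extend $y(t)=y_t$ to $\Z$ by constants on both sides, and set
\[
s(t)=\tfrac12\|y_t\|^2,\qquad F_v(t)=\omega_vs(t)-\ip{\hat v}{y_t},\qquad H=G*\nabla y .
\]
We may assume $s(0)>s(T)$. We have $\E F_v=\omega s$. Also $F_v(t)=\frac12\omega_v(\|v-y_t\|^2-\|v\|^2)$, so $\nabla F_v(t)<0$ only if $v$ opposes the edge $y_t\to y_{t+1}$. For each $t$, this happens for at most a fraction $\varepsilon=(1+o(1))b$ of the near agents. Note that $\varepsilon K=\tO(m^{-\kappa})$.

\emph{Single steps.} For every $t$,
\[
\omega(\nabla s(t))^-\le\E(\nabla F_v(t))^-\le\varepsilon\big(B\omega(\nabla s(t))^-+6\big).
\]
Since $\varepsilon B\le1/2$ for large $m$, this gives
\begin{equation}\label{eq:step}
\omega_v(\nabla s(t))^-\le12B\varepsilon .
\end{equation}
In particular $(\nabla F_v(t))^-\le7$. Using $|x|=2x^-+x$, we get
\[
\sum_t\E|\nabla F_v(t)|\le14\varepsilon T+\omega\,(s(T)-s(0))\le14\varepsilon T .
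\]
Now $\ip{\hat v}{\nabla y}=\omega_v\nabla s-\nabla F_v$ and $\omega|\nabla s|\le\E|\nabla F_v|$, so $\sum_t\E|\ip{\hat v}{\nabla y(t)}|\le28\varepsilon T$. Convolve with $G$, and use the bound $\|H(t)\|\le6G(0)$ from \eqref{eq:hilbert}. This yields
\begin{equation}\label{eq:small}
\sum_t\E\ip{\hat v}{H(t)}^2\le6G(0)\cdot K\cdot28\varepsilon T=\tO(m^{-\kappa})\,T .
\end{equation}

\emph{Removing the range of $P$.} Let $\Pi$ project onto the eigenspaces of $\E\hat v\hat v^{\top}$ with eigenvalue at least $m^{-\kappa/2}$. By \eqref{eq:small} and Cauchy--Schwarz,
\begin{equation}\label{eq:Pi}
\sum_{t=0}^{T-1}\|\Pi H(t)\|=\tO(m^{-\kappa/4})\,T .
\end{equation}
Also $\E\|P(I-\Pi)\hat v\|^2\le m^{-\kappa/2}\operatorname{rank}P$. Call $v$ \emph{typical} if $\|P(I-\Pi)\hat v\|\le m^{-\kappa/8}$. All but a fraction $\tO(m^{-\kappa/4})$ of the near agents are typical. Since $\omega_v\le B\omega$, they carry a fraction $1-o(1)$ of the total weight $\sum_v\omega_v$.

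For typical $v$, the identity
\[
\ip{\hat v}{H}=\ip{\hat v}{\Pi H}+\ip{P(I-\Pi)\hat v}{H}+\ip{(I-\Pi)\hat v}{QH}
\]
and \eqref{eq:step} give
\[
\big((G*\nabla F_v)(t)\big)^-\le12B\varepsilon K+|\ip{\hat v}{H(t)}|\le\|QH(t)\|+\|\Pi H(t)\|+\tO(m^{-\kappa/8}).
\]

\emph{Summing.} The last bound does not depend on $v$. Apply Lemma~\ref{lem:cap} to each typical $F_v$, noting that $F_v(0)-F_v(T)\ge\omega_v(s(0)-s(T))-6$. Add these inequalities and divide by the number of near agents. By \eqref{eq:Pi}, and by \eqref{eq:planch} applied to $Qy$,
\[
(1-o(1))\,\omega\,(s(0)-s(T))-6\le\frac{\varepsilon}{\ln K}\Big(\pi h(T+K)+\tO(m^{-\kappa/8})\,T\Big).
\]
The lemma follows from $1/\omega\le A=\tO(m^{-1/2})$, $\varepsilon K=o(1)$ and $\varepsilon\cdot\tO(m^{-\kappa/8})=o(\delta^4\lambda)$.
\end{proof}

We now add up this estimate over spherical shells around $o$.

\begin{lemma}\label{lem:path}
Let $w=x_0\to\dots\to x_L=o$ be a path. Suppose that $\opp(x_t,x_{t+1})\le b_t$, where $\lambda/\delta\ge b_0\ge b_1\ge\cdots$. Let $g:[0,1]\to[\delta\lambda,\infty)$ be nonincreasing, and suppose that
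\[
b_t\|Qx_t\|\le\|x_t\|\,g(\|x_t\|/2)\qquad\text{whenever }2\delta\le\|x_t\|\le2 .
\]
Then
\[
A\ge(1-2\kappa-o(1))\,\lambda^2\int_0^1\frac{ds}{g((1-\delta)s)} .
\]
\end{lemma}
\begin{proof}
At least half of the near agents have $\|v\|\le2a$, so every edge of the path is supported by one of them. By the triangle inequality, no edge lowers the norm by more than $4a=\tO(m^{-1/2})$.

Fix an integer $j$ with $\delta^{-1/2}\le j\le1/\delta$. Consider the last point of the path with norm at least $2j\delta$, and the first later point with norm less than $2(j-1)\delta$. Between these two points, $\frac12\|x\|^2$ drops by at least $2(2j-1)\delta^2=(1-o(1))4j\delta^2$. Let $T_j$ be the number of points strictly between them. These points lie in the shell $2(j-1)\delta\le\|x\|<2j\delta$. The shells are disjoint, so $\sum_jT_j\le m$.

Cut the $T_j$ points into $\tO(1)$ consecutive runs, on each of which $\lfloor b_t/(\delta^4\lambda)\rfloor$ is constant. On a run, let $b$ be the largest $b_t$ and let $h$ be the largest $\|Qx_t\|$. The hypothesis, applied at a point attaining $h$, gives
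\[
bh+\delta^4\lambda\le2j\delta\,g((j-1)\delta)+3\delta^4\lambda=(1+o(1))\,2j\delta\,g((j-1)\delta).
\]
Apply Lemma~\ref{lem:run} to each run. The $\tO(1)$ edges outside the runs lower $\frac12\|x\|^2$ by $\tO(m^{-1/2})$ in total, which is negligible compared with $j\delta^2$. Therefore
\[
T_j\ge(1-o(1))\frac{2\ln K}{\pi A}\cdot\frac{\delta}{g((j-1)\delta)}\ge(1-o(1))\frac{2\ln K}{\pi A}\int_{(j-2)\delta}^{(j-1)\delta}\frac{ds}{g(s)} .
\]
Sum over $j$. Since $1/g$ is nondecreasing, the omitted initial interval contributes only a fraction $o(1)$ of $\int_0^{1-\delta}ds/g(s)$. Finally, $2\ln K/(\pi m)\ge(1-2\kappa)\lambda^2$.
\end{proof}

\subsection{Bounding the fairness ratio of Schulze and Ranked Pairs}

For Ranked Pairs we need one more inequality. It says that the far agents do the most harm when they all sit at the same distance from $o$. Write $\chi(s,\rho)=\sqrt{\max\{1-s^2/\rho^2,\,0\}}$.

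\begin{lemma}\label{lem:var}
Let $\nu$ be a finitely supported measure on $(0,\infty)$ with $\nu((1,\infty))>0$, and let $g(s)=\int\chi(s,\rho)\,d\nu(\rho)$. Put $\varepsilon=\int\min\{\rho,1\}\,d\nu$, and define $\theta\in(0,\pi/2)$ by $\int\rho\,d\nu=\varepsilon/\sin\theta$. Then
\[
\int_0^1\frac{ds}{g(s)}\ge\frac{\theta}{\varepsilon\sin\theta}.
\]
\end{lemma}
\begin{proof}
Put $\rho^*=1/\sin\theta$, $k(s)=\chi(s,\rho^*)^{-2}$ and $J(\rho)=\int_0^1k(s)\chi(s,\rho)\,ds$. Then $J(\rho^*)=\int_0^1\sqrt k=\theta/\sin\theta$. The function $J$ is concave on $[1,\infty)$, because $\chi(s,\cdot)$ is. For $\rho<1$, since $k$ is increasing,
\[
J(\rho)=\rho\int_0^1k(\rho s)\chi(s,1)\,ds\le\rho J(1).
\]
Under the probability measure $\min\{\rho,1\}\,d\nu/\varepsilon$, the mean of $\max\{\rho,1\}$ is $\rho^*$. Jensen's inequality therefore gives
\[
\int_0^1kg=\int J\,d\nu\le\int\min\{\rho,1\}\,J(\max\{\rho,1\})\,d\nu\le\varepsilon J(\rho^*).
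\]
By Cauchy--Schwarz, $J(\rho^*)^2\le\int_0^1kg\cdot\int_0^11/g$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:up}
As $\min\{d,m\}\to\infty$, every immune rule $f$ satisfies $\fair(f;d,m)\le(1+o(1))S(d,m)$. Moreover, $\fair(\text{Ranked Pairs};d,m)\le(1+o(1))R(d,m)$.
\end{theorem}
\begin{proof}
If $w$ and $o$ are the same point there is nothing to prove. Otherwise normalize as in Section~\ref{sec:speed}. Since $\phi_k(w)\le\phi_k(o)+2k$ and $\phi_k(o)\ge k\Gamma$, the ratio is at most $1+2/\Gamma$ for every $k$. So it suffices to bound $\Gamma$ from below by $(1-o(1))2/S$ and by $(1-o(1))2/R$, respectively. Substituting $\varepsilon=1/n$ in \eqref{eq:RS},
\begin{equation}\label{eq:target}
\frac2S=\min_{\varepsilon\ge1/d}\Big(\varepsilon+\frac{\lambda^2}\varepsilon\Big),\qquad
\frac2R=\min_{\varepsilon\ge1/d,\ 0<\theta\le\pi/2}\frac{\varepsilon+\theta\lambda^2/\varepsilon}{\sin\theta}.
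\end{equation}
Both minima are at least $2\lambda$, so additive errors $O(\delta\lambda)$ are negligible. Allowing $\varepsilon\ge1/(d+1)$ changes them by a factor of at most $1+1/d$.

The agents counted by $p(w)$ have $\|v\|\ge1$. With Theorem~\ref{thm:upd}, this gives $\Gamma\ge p(w)\ge1/(d+1)$. If $\Gamma>\lambda/\delta$, take $\varepsilon=\Gamma$ and $\theta=\pi/2$ in \eqref{eq:target}. Then $2/S\le2/R\le(1+o(1))\Gamma$, and we are done.

So assume $\Gamma\le\lambda/\delta$. With $\Gfar=\frac1N\sum_{v\text{ far}}\|v\|$, we have
\begin{equation}\label{eq:split}
\Gamma\ge\Gfar+(1-o(1))A-\delta\lambda .
\end{equation}

\emph{Immune rules.} Some path from $w$ to $o$ has opposition at most $p(w)$. Apply Lemma~\ref{lem:path} with $P=0$, with $b_t=p(w)$, and with $g$ equal to the constant $\varepsilon=p(w)+\delta\lambda$. Since $\Gfar\ge p(w)$, inequality \eqref{eq:split} becomes
\[
\Gamma\ge\varepsilon+(1-2\kappa-o(1))\frac{\lambda^2}\varepsilon-2\delta\lambda\ge(1-2\kappa-o(1))\frac2S .
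\]

\emph{Ranked Pairs.} By \eqref{eq:locked}, every $x\neq o$ that reaches $o$ along locked edges has a locked path to $o$ with opposition at most $p(x)$. Start along such a path for $w$. On arriving at an $x\ne o$ whose value $p(x)$ is smaller than all earlier ones, switch to the path for $x$. The locked graph is acyclic, so this produces a path $w=x_0\to\dots\to x_L=o$ with
\[
\opp(x_t,x_{t+1})\le b_t:=\min_{i\le t}p(x_i)\le p(x_t).
\]

The matrix $\frac1N\sum_{v\text{ far}}vv^\top/\|v\|^2$ has trace at most $\lambda/\delta^2$. Let $P$ project onto its eigenspaces with eigenvalue at least $\delta^{18}\lambda$. Then $\operatorname{rank}P\le\delta^{-20}$.

Fix an alternative $x$ with $\|x\|=2s$, where $\delta\le s\le1$. Every agent counted by $p(x)$ satisfies $\ip vx\ge s\|x\|$. So she has $\|v\|\ge s$ and is far. By the choice of $P$ and Markov's inequality, at most $\delta^2\lambda N$ far agents have $|\ip v{Qx}|>\delta^8\|v\|\|x\|$. Each of the other agents counted by $p(x)$ certifies that
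\[
\frac{\|Px\|}{\|x\|}\ge\frac s{\|v\|}-\delta^8,\qquad\text{and hence}\qquad\frac{\|Qx\|}{\|x\|}\le\chi(s,\|v\|)+2\delta^4 .
\]
Summing over the agents counted by $p(x)$, we obtain
\[
p(x)\frac{\|Qx\|}{\|x\|}\le\frac1N\sum_{v\text{ far}}\chi(s,\|v\|)+3\delta^2\lambda\le g(s),
\qquad\text{where }\ g(s):=\frac1N\sum_{v\text{ far}}\chi(s,\|v\|)+2\delta\lambda\,\chi(s,2).
\]
This $g$ is nonincreasing and at least $\delta\lambda$ on $[0,1]$, so Lemma~\ref{lem:path} applies.

Let $\nu$ put mass $1/N$ at $\|v\|/(1-\delta)$ for each far $v$, and mass $2\delta\lambda$ at $2/(1-\delta)$. Then $g((1-\delta)s)=\int\chi(s,\rho)\,d\nu$. The parameters of Lemma~\ref{lem:var} satisfy
\[
\varepsilon\ge\nu([1,\infty))\ge p(w)\ge\frac1{d+1},\qquad\frac{\varepsilon}{\sin\theta}=\frac{\Gfar+4\delta\lambda}{1-\delta}.
\]
Combining \eqref{eq:split} with Lemmas~\ref{lem:path} and~\ref{lem:var},
\[
\Gamma\ge(1-2\kappa-o(1))\,\frac{\varepsilon+\theta\lambda^2/\varepsilon}{\sin\theta}-5\delta\lambda\ge(1-2\kappa-o(1))\frac2R .
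\]
In both cases $\kappa>0$ is arbitrary, which completes the proof.
\end{proof}

\section{Conclusions}

The distortion of Ranked Pairs and the Schulze rule in $\R^d$ is exactly $2d+1$, and its joint dependence on $d$ and $m$ is now known up to a factor $1+o(1)$. The fairness ratio has the same worst case. The two rules perform equally when the dimension is the binding constraint, and Ranked Pairs is better by about $15\%$ when the number of alternatives is. We have not determined how quickly the distortion approaches $2d+1$ for fixed $d$. It also remains open where other immune rules, such as River and Stable Voting, lie between $R$ and $S$.

\section{Appendix}
\subsection{Other norms}

\begin{theorem}\label{thm:lp}
Fix $1<p<\infty$. When agents and at most $m$ alternatives lie in $\ell_p$, the worst-case distortion and fairness ratio of every immune rule are $\Theta_p(\sqrt{m/\log m})$.
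\end{theorem}

We use three classical facts. Let $q=p/(p-1)$ and $\beta=\min\{p,2\}-1$.
\begin{enumerate}
\item Dvoretzky's theorem: each Euclidean $\R^n$ embeds linearly into $\ell_p$ with distortion arbitrarily close to $1$ \cite{MS}.
\item Uniform smoothness: for each $x\in\ell_p$ with $\|x\|\ge1$ there is a unit vector $x^*\in\ell_q$ such that $\|x-v\|=\|x\|-\ip{x^*}v+O_p(\|v\|^{1+\beta})$ for all $v$ \cite{LT}.
\item Convolution with $(1/(\ell-\frac12))_{\ell\in\Z}$ is bounded on $\ell_q(\Z)$ \cite{Riesz}.
\end{enumerate}

\begin{proof}
Case (A) of Theorem~\ref{thm:low} relies on finitely many strict comparisons of distances. So the first fact gives the lower bound.

For the upper bound, note that the kernel in \eqref{eq:hilbert} is $\max\{1-|\ell-\frac12|/K,0\}/(\ell-\frac12)$. The numerator is the Fourier transform of a probability density, so this kernel is an average of modulations of the one in the third fact. Applying that fact to each coordinate and using H\"older's inequality, we get
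\begin{equation}\label{eq:riesz}
\sum_{t=0}^{T-1}\|(G*\nabla z)(t)\|_q=O_p(T+K)
\end{equation}
for every sequence $z$ of unit vectors in $\ell_q$.

Normalize $o=0$ and $\|w\|=2$, and let $\Gamma$ be the average cost of $o$. As before, it suffices to prove $\Gamma=\Omega_p(\lambda)$, so assume $\Gamma\le\lambda$. Take $K=\lceil m^{1/4}\rceil$. Let $\E$ be the average over the agents with $\|v\|\le2\Gamma$, who form at least half of all agents.

Since $\opp(o,w)\le\Gamma$, there is a path from $w$ to $o$ on which each edge is opposed by at most a fraction $2\Gamma$ of these agents. In particular, no edge lowers the norm by more than $4\Gamma$. Let $y_0,\dots,y_T$ be the longest initial part of the path with all norms at least $1$, extended by constants to $\Z$.

Put $F_v(t)=\|y_t-v\|$ and $\bar F=\E F_v$. Then $F_v(0)-F_v(T)\ge1-8\Gamma$ and $(\nabla F_v)^-\le8\Gamma$, so $(\nabla\bar F)^-\le16\Gamma^2$. By the second fact,
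\[
F_v(t)=\bar F(t)-\ip{y_t^*}{v-\E v}+O_p(\Gamma^{1+\beta}).
\]
Together with \eqref{eq:hilbert}, this gives
\[
\big((G*\nabla F_v)(t)\big)^-\le16\Gamma^2K+4\Gamma\|(G*\nabla y^*)(t)\|_q+O_p(\Gamma^{1+\beta}\ln K).
\]
The first and last terms are $o(\Gamma)$. Average Lemma~\ref{lem:cap} over $v$ and use \eqref{eq:riesz}. We obtain $1-8\Gamma=O_p(\Gamma^2m/\ln m)$, that is, $\Gamma=\Omega_p(\lambda)$.
\end{proof}

\end{document}
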